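\documentclass[a4paper,leqno]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*)}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Gr}{\mathbf{G}_{\natural}(n,k)}
\newcommand{\End}{\mathrm{End}(\R^n)}
\newcommand{\GF}{\mathcal{G}_F}
\newcommand{\ext}{{\textstyle\bigwedge_{k}}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\uD}{\mathrm{D}}
\newcommand{\ddt}{\left.\tfrac{\mathrm{d}}{\mathrm{d}t}\right|_{t=0}}
\newcommand{\tint}{{\textstyle\int}}
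\newcommand{\cnt}[1]{\mathscr{C}^{#1}}
\newcommand{\AC}{\textup{AC}}
\newcommand{\QEC}{\textup{QEC}}
\newcommand{\CI}{\textup{CI}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\extreme}{extreme}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\diag}{diag}

\title{Short Proofs in the Geometry of the Atomic Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Jakimiuk, Kolasi\'nski, and Le\'sniak showed that, for $k \ge 2$ and $n-k \ge 3$, an
    inner-product norm on $\ext \R^n$ may induce an integrand violating the rank part (AC1) of the
    atomic condition~\AC{}. We give a proof in which averaging over changes of signs of the
    coordinates reduces the verification to one derivative at one plane. It treats all dimensions
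    at once, and it also settles the case $n-k=2$, which was left open. We give short proofs of
    the other three main theorems of their paper as well: the description of~\AC{} by extreme
    points, the equivalence of the quadratic exposed condition~\QEC{} with a Caccioppoli-type
    inequality, and the stability of~\QEC{}. The last two are obtained under weaker regularity
    hypotheses.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $1 \le k \le n-1$ and let $F$ be a positive function of class~$\cnt{1}$ on the Grassmannian of
$k$-planes in~$\R^n$, which we realise as the set $\Gr \subseteq \End$ of orthogonal projections of
rank~$k$. A~$k$-varifold~$V$ in an open set $U \subseteq \R^n$ is a Radon measure over
$U \times \Gr$; see~\cite[3.1]{All72}. Its energy, and the first variation of the energy along a
smooth compactly supported $g : U \to \R^n$, are
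\begin{equation}
    \label{eq:first_variation}
    \Phi_F(V) = \tint F(S) \ud V(x,S)
    \quad \text{and} \quad
    \delta_F V(g) = \tint B_F(S) \bullet \uD g(x) \ud V(x,S) \,,
\end{equation}
with $B_F$ as in~\ref{def:objects}; see~\cite[Lemma~A.2]{DDG18}.

By a theorem of De~Philippis, De~Rosa, and Ghiraldin~\cite[Theorem~1.2]{DDG18}, Allard's
rectifiability theorem holds for~$\Phi_F$ exactly when $F$ satisfies the \emph{atomic
condition}~\AC{}. The first half of this condition, named (AC1) by De~Rosa and
Tione~\cite[Definition~3.1]{DT22}, suffices for the Michael--Simon inequality, as shown by
De~Philippis, Gennaioli, Pigati, and Rindler~\cite[Theorem~1.6]{DGPR26}. De~Rosa, Lei, and
Young~\cite[Theorem~1.16]{DLY24} proved that \AC{} forces strict polyconvexity.

Jakimiuk, Kolasi\'nski, and Le\'sniak~\cite[Theorem~1.4]{JKL26} disproved the converse implication
for $2 \le k \le n-3$. In~\cite[Theorems~1.1--1.3]{JKL26} they also expressed \AC{} in terms of
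extreme points and established the basic properties of a quantitative variant,~\QEC{}. This variant
is the hypothesis of the regularity theorem of De~Rosa, Firester, and
Tsiamis~\cite[Theorem~1.1]{DFT26}.

In this note we prove these four theorems directly from the definitions. The principal
simplification concerns the counterexample~\ref{intro:example}. No result of~\cite{JKL26} is
assumed; after each statement we say which ideas come from that paper.

For $T \in \Gr$ and a probability measure~$\mu$ over~$\Gr$ put
\begin{gather*}
    P_F(T) = B_F(T)^*/F(T) \,, \qquad Q_F(T) = \id - P_F(T) \,,
    \\
    \GF = \{ P_F(S)^* : S \in \Gr \} \,, \qquad A(\mu) = \tint P_F(S)^* \ud \mu(S) \,.
\end{gather*}
Condition (AC1) asks that $\dim \ker A(\mu) \le n-k$ for every~$\mu$. One writes $F \in \AC$ if, in
addition, equality occurs only for Dirac measures. This is~\cite[4.3]{JKL26}; it turns
into~\cite[Definition~1.1]{DDG18} when $\mu$ is weighted by~$F$ and normalised.

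\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

The theorems are numbered as in~\cite{JKL26}, and each of them contains its counterpart there.

\begin{theorem}[see~\ref{thm:extreme}]
    \label{intro:extreme}
    An integrand~$F$ satisfies~\AC{} if and only if
    \begin{displaymath}
        \conv \GF \cap \{ A : \dim \im A \le k \} = \GF = \extreme(\conv \GF) \,.
    \end{displaymath}
\end{theorem}

\noindent Here we only condense the argument of~\cite[4.5]{JKL26}. Both implications are read off
from Bauer's description of extreme points by representing measures
(cf.~\cite[Proposition~1.4]{Phe01}), whose proof we include.

Let $0 < \Gamma < \infty$ and $N : \Gr \to \End$. As in~\cite[6.2]{JKL26}, the \emph{quadratic
exposed condition} $F \in \QEC(\Gamma,N)$ means that
\begin{displaymath}
    \|N(T)\| = 1 \,, \quad T N(T) = 0 \,, \quad
    P_F(S) \bullet N(T) \ge \Gamma \|S-T\|^2
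    \quad \text{for $S,T \in \Gr$} \,,
\end{displaymath}
and $F \in \QEC$ means that this holds for some $\Gamma$ and~$N$. Denote by $V_F$ the varifold with
$\mathrm{d}V_F(x,S) = F(S) \ud V(x,S)$. The \emph{Caccioppoli-type inequality}
of~\cite[6.11]{JKL26} reads
\begin{multline}
    \label{eq:CI}
    \tint \zeta(x)^2 \|S-T\|^2 \ud V_F(x,S)
    \le \Gamma \max \Bigl\{ \tint \zeta(x)^2 |T^{\perp}(x-a)| \ud \|\delta_F V\|(x) \,,
    \\
    \tint |\grad \zeta(x)|^2 |T^{\perp}(x-a)|^2 \ud \|V_F\|(x) \Bigr\} \,.
\end{multline}
One writes $F \in \CI$ if, for some open set~$U$, some non-zero smooth $\zeta : U \to [0,1]$ with
compact support, and some $0 < \Gamma < \infty$, it is valid for all $T \in \Gr$, all $a \in \R^n$,
and all $k$-varifolds~$V$ in~$U$ such that $\|\delta_F V\|$ is Radon.

\begin{theorem}[see~\ref{prop:QEC_CI} and~\ref{prop:CI_QEC}]
    \label{intro:CI}
    If $F$ is an integrand of class~$\cnt{1,1}$, then
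    \begin{displaymath}
        F \in \CI \quad \iff \quad F \in \QEC \,.
    \end{displaymath}
\end{theorem}

\noindent In~\cite[Theorem~1.2]{JKL26} the integrand is of class~$\cnt{2}$. We keep the test field
of~\cite[6.12]{JKL26}, which goes back to~\cite[8.13]{All72}, and the idea of testing~\eqref{eq:CI}
on diffuse varifolds from~\cite[6.13]{JKL26}. The minimax theorem used in~\cite[6.14]{JKL26} is
replaced by the choice of a point of least norm in a convex subset of~$\End$. The analysis
of~$\uD P_F$ in~\cite[6.4]{JKL26} is replaced by the one-line
identity~\ref{lem:identity}\ref{i:identity}.

The same identity gives stability. For $h : \Gr \to \R$ of class~$\cnt{1,1}$ let $d_h(T)$ be the
functional $[L \mapsto \grad h(T) \bullet L]$ on~$\End$. Measuring functionals in the norm dual to
the operator norm, put
\begin{displaymath}
    \boldsymbol\nu_2(h) = \sup |h| + \sup \|d_h\| + \Lip d_h \,.
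\end{displaymath}

\begin{theorem}[see~\ref{thm:stability}]
    \label{intro:stability}
    Let $F \in \QEC(\Gamma,N)$. There is $\varepsilon > 0$ with the following property. If $G$ is
    an integrand, $h = \log G - \log F$ is of class~$\cnt{1,1}$, and
    $\boldsymbol\nu_2(h) \le \varepsilon$, then $G \in \QEC(\Gamma/2,\tilde N)$ for a
    field~$\tilde N$ which is Lipschitzian whenever $N$ is.
\end{theorem}

\noindent In~\cite[Theorem~1.3]{JKL26} both $F$ and~$G$ are of class~$\cnt{1,1}$ and $N$ is
Lipschitzian; in that case our~$\tilde N$ is the field of~\cite[7.4]{JKL26}. Our estimate involves
only the Lipschitz constant of the difference $P_G - P_F$. It needs neither Rademacher's theorem nor
the relation $N(T) P_F(T)^* = 0$.

An integrand~$F$ is \emph{associated to} a norm~$\varphi$ on~$\ext \R^n$ if $F(T) = \varphi(\xi)$
for each $T \in \Gr$ and each unit simple $k$-vector~$\xi$ spanning~$\im T$. It is \emph{strictly
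polyconvex} if $\varphi$ can be taken strictly convex. Every inner-product norm is strictly convex.

\begin{theorem}[see~\ref{thm:example}]
    \label{intro:example}
    Let $2 \le k \le n-2$. There is an inner-product norm on~$\ext \R^n$ whose associated
    integrand~$F$ does not satisfy \textup{(AC1)}. Thus $F$ is strictly polyconvex and
    $F \notin \AC$.
\end{theorem}

\noindent The case $n-k=2$ is stated as open in~\cite[8.13(a)]{JKL26}. The range of dimensions is
now optimal; see~\ref{rem:final}\ref{i:sharp}.

The proof in~\cite[section~8]{JKL26} starts from five cyclically permuted planes in~$\R^5$. It
interpolates five prescribed gradients by a norm, computes and adds the five matrices~$B_F$, and
reaches higher dimensions through a second computation. From it we take two ideas: to let $\mu$ be
uniform on an orbit of a finite group, and to wedge with a fixed $(k-2)$-vector. Our group consists
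of changes of signs of the coordinates. As is familiar from matrix analysis, averaging over such a
group deletes the off-diagonal entries of a matrix. Hence $A(\mu)$ is the diagonal part of a single
projection~$P_F(T)$. This diagonal part is the derivative of~$\log \varphi$ under stretchings of the
coordinate axes, and it can be read off from the formula~\eqref{eq:norm} defining the norm. No
interpolation lemma, no formula for the whole matrix~$B_F$, and no separate suspension step are
needed.

\subsection*{Organisation of the paper}
\addcontentsline{toc}{subsection}{Organisation of the paper}

Section~\ref{sec:notation} contains the notation and two formulas for~$P_F$.
Sections~\ref{sec:extreme}, \ref{sec:CI}, \ref{sec:stability}, and~\ref{sec:example}
prove~\ref{intro:extreme}, \ref{intro:CI}, \ref{intro:stability}, and~\ref{intro:example}, in this
order. Section~\ref{sec:stability} uses~\ref{lem:identity}\ref{i:identity}; apart from that, the
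four sections are independent. In particular, section~\ref{sec:example} may be read right
after~\ref{lem:polyconvex}.

\section{Notation, integrands, and their projections}
\label{sec:notation}

\begin{miniremark}
    This section records known formulas for~$P_F$, with proofs. The one in~\ref{rem:P} holds for
    all integrands, and the one in~\ref{lem:polyconvex} for integrands associated to norms.
\end{miniremark}

\begin{miniremark}
    Our notation is essentially that of~\cite{JKL26}, but composition of linear maps is written as
    juxtaposition. For $A,B \in \End$ we denote by $A^*$ the adjoint, by
    $A \bullet B = \trace(A^*B)$ the scalar product, by $|A|$ the corresponding norm, and by $\|A\|$
    the operator norm. Thus $\|A\| \le |A|$ and $|\trace A| \le n \|A\|$. Lipschitz constants refer
    to the operator norm. The identity of~$\R^n$ is~$\id$, and $T^{\perp} = \id - T$. For a
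    varifold~$V$, the symbols $\|V\|$ and $\|\delta_F V\|$ stand for its weight and for the total
    variation of~$\delta_F V$.

    The set $\Gr$ is a compact smooth submanifold of~$\End$, and
    \begin{equation}
        \label{eq:tangent}
        \Tan(\Gr,T) = \End \cap \{ Y : Y^* = Y = YT + TY \} \,.
    \end{equation}
    Gradients of functions on~$\Gr$ are taken in this space.
\end{miniremark}

\begin{definition}
    \label{def:objects}
    An \emph{integrand} is a positive function~$F$ of class~$\cnt{1}$ on~$\Gr$. For $T \in \Gr$ the
    endomorphism $B_F(T)$ is determined by
    \begin{displaymath}
        B_F(T) \bullet L
        = F(T)\, T \bullet L + \grad F(T) \bullet \bigl( T^{\perp} L T + (T^{\perp} L T)^* \bigr)
        \quad \text{for $L \in \End$} \,.
    \end{displaymath}
\end{definition}

\begin{remark}
    The integrands of~\cite{JKL26} are defined on all of~$\End$ and satisfy
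    $F(\lambda A) = |\lambda|^k F(A)$, but only their restrictions to~$\Gr$ enter the four
    theorems. Each of our integrands is such a restriction. Indeed, $\Gr$ and $-\Gr$ are disjoint
    compact submanifolds of the sphere $\{ A : |A|^2 = k \}$; hence, $F$ extends to an even
    function of the same class on this sphere, and then by homogeneity to~$\End$.
\end{remark}

\begin{remark}
    \label{rem:P}
    Since $\grad F(T)$ is self-adjoint, \ref{def:objects} gives
    \begin{equation}
        \label{eq:P}
        P_F(T) = T + 2\, T \bigl( \grad (\log F)(T) \bigr) T^{\perp} \,.
    \end{equation}
    Consequently,
    \begin{equation}
        \label{eq:projection}
        T P_F(T) = P_F(T) \,, \qquad P_F(T) T = T \,, \qquad Q_F(T) T = 0 \,.
    \end{equation}
    Thus $P_F(T)$ is a projection onto~$\im T$. The map~$P_F$ is continuous and injective, and it is
    Lipschitzian if $F$ is of class~$\cnt{1,1}$.
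\end{remark}

\begin{lemma}[{cf.~\cite[5.8]{JKL26}}]
    \label{lem:polyconvex}
    Suppose $F$ is an integrand associated to a norm~$\varphi$, $T \in \Gr$, and $\xi$ is a
    non-zero simple $k$-vector spanning~$\im T$. Then
    \begin{displaymath}
        P_F(T)^* \bullet L = \ddt \log \varphi \bigl( \ext (\id + tL)\, \xi \bigr)
        \quad \text{for $L \in \End$} \,.
    \end{displaymath}
\end{lemma}

\begin{proof}
    Rescaling~$\xi$ does not change the right-hand side, so assume
    $\xi = u_1 \wedge \cdots \wedge u_k$ with $u_1,\ldots,u_k$ orthonormal. For small~$|t|$ let
    $T_t \in \Gr$ project onto the plane of $\xi_t = \ext(\id+tL)\,\xi$. Then
    \begin{displaymath}
        \log \varphi(\xi_t) = \log |\xi_t| + \log F(T_t)
        \quad \text{and} \quad
        \ddt \log |\xi_t| = {\textstyle\sum_{i}}\, u_i \bullet L u_i = T \bullet L \,.
    \end{displaymath}
    Put $Y = \ddt T_t$. Differentiating $T_t (\id + tL) T = (\id + tL) T$ yields
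    $YT = T^{\perp} L T$; hence, $Y = T^{\perp} L T + (T^{\perp} L T)^*$ by~\eqref{eq:tangent}. Now
    compare with~\ref{def:objects}.
\end{proof}

\section{\AC{} and extreme points}
\label{sec:extreme}

\begin{miniremark}
    We prove~\ref{intro:extreme}. The three sets occurring there are nested for every integrand,
    and \AC{} says that the largest is contained in the smallest.
\end{miniremark}

\begin{theorem}
    \label{thm:extreme}
    Let $F$ be an integrand, $C = \conv \GF$, and $C_k = C \cap \{ A : \dim \im A \le k \}$. Then
    \begin{displaymath}
        \extreme C \subseteq \GF \subseteq C_k \,,
        \qquad \text{and} \qquad
        F \in \AC \iff C_k \subseteq \extreme C \,.
    \end{displaymath}
\end{theorem}

\begin{proof}
    The set~$C$ is compact and convex, so it contains every~$A(\mu)$; conversely, each of its
    points equals $A(\mu)$ for a finitely supported~$\mu$. We claim that, for $X \in C$,
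    \begin{equation}
        \label{eq:Bauer}
        X \in \extreme C
        \quad \iff \quad
        \text{every $\mu$ with $A(\mu) = X$ is a Dirac measure} \,.
    \end{equation}
    If $X$ is the midpoint of $A(\mu_1) \ne A(\mu_2)$, then $\mu = \frac12(\mu_1+\mu_2)$ satisfies
    $A(\mu) = X$ and is not a Dirac measure. If $X = A(\mu)$ is extreme and $B$ is a Borel set with
    $0 < \mu(B) < 1$, then the averages of~$P_F^*$ over~$B$ and over its complement lie in~$C$, so
    both equal~$X$. Hence $\int_B (P_F^* - X) \ud \mu = 0$ for every Borel set~$B$, and $P_F^* = X$
    almost everywhere. As $P_F$ is injective, \eqref{eq:Bauer} follows.

    By~\eqref{eq:Bauer} we have $\extreme C \subseteq \GF$. Members of~$\GF$ have rank exactly~$k$.
    Therefore $\GF \subseteq C_k$, and \AC{} is equivalent to the statement that every $\mu$ with
    $A(\mu) \in C_k$ is a Dirac measure. By~\eqref{eq:Bauer}, this means
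    $C_k \subseteq \extreme C$.
\end{proof}

\section{Equivalence of \QEC{} and the Caccioppoli-type inequality}
\label{sec:CI}

\begin{miniremark}
    The identity in~\ref{lem:identity} extracts the factor $S-T$ from the pairing
    $P_F(S) \bullet N$ without differentiating~$P_F$. After it we prove the two implications
    of~\ref{intro:CI}; see~\ref{prop:QEC_CI} and~\ref{prop:CI_QEC}.
\end{miniremark}

\begin{lemma}
    \label{lem:identity}
    Suppose $F$ is an integrand, $T \in \Gr$, $N \in \End$, and $TN = 0$.
    \begin{enumerate}
    \item \label{i:identity}
        For $S \in \Gr$ we have $P_F(S) \bullet N = \trace \bigl( P_F(S) N^* (S-T) \bigr)$.
    \item \label{i:compatible}
        If $P_F(S) \bullet N \ge 0$ for all $S \in \Gr$, then $P_F(T) N^* = 0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    From $N^*T = 0$ and $S P_F(S) = P_F(S)$ we get $N^* P_F(S) = N^*(S-T)P_F(S)$. Taking traces
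    gives~\ref{i:identity}.

    The map $Z = P_F(T)N^*$ satisfies $TZ = Z$ and $ZT = 0$. Hence $Z^2 = 0$ and,
    by~\eqref{eq:tangent}, there is a curve $S_t$ in~$\Gr$ starting at~$T$ with velocity
    $-(Z+Z^*)$. By~\ref{i:identity} and the continuity of~$P_F$,
    \begin{displaymath}
        0 \le \lim_{t \downarrow 0} t^{-1} P_F(S_t) \bullet N
        = - \trace \bigl( Z (Z+Z^*) \bigr) = - |Z|^2 \,. \qedhere
    \end{displaymath}
\end{proof}

\begin{proposition}
    \label{prop:QEC_CI}
    Suppose $F \in \QEC(\Gamma_0,N)$ and $\Lambda = \Lip P_F < \infty$. Then $F \in \CI$. In fact,
    \eqref{eq:CI} holds with $\Gamma = 2\Gamma_0^{-1} + 4\Lambda^2\Gamma_0^{-2}$ for every choice
    of $U$ and~$\zeta$.
\end{proposition}

\begin{proof}
    Given $V$, $T$, and~$a$, call the three integrals in~\eqref{eq:CI} $I_0$, $I_1$, $I_2$ in the
    order of appearance; they are finite. Put $v(x) = N(T)^*(x-a)$. Since $N(T)^*T = 0$ and,
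    by~\ref{lem:identity}\ref{i:compatible}, $P_F(T)v(x) = 0$, we have
    \begin{displaymath}
        |v(x)| \le |T^{\perp}(x-a)|
        \quad \text{and} \quad
        |P_F(S) v(x)| \le \Lambda \|S-T\| \, |T^{\perp}(x-a)| \,.
    \end{displaymath}
    Using~\eqref{eq:first_variation} with $g = \zeta^2 v$ and the Cauchy--Schwarz inequality, we
    obtain
    \begin{multline*}
        \Gamma_0 I_0 \le \tint \zeta^2 P_F(S) \bullet N(T) \ud V_F
        = \delta_F V(\zeta^2 v) - 2 \tint \zeta \grad \zeta \bullet P_F(S) v \ud V_F
        \\
        \le I_1 + 2 \Lambda (I_0 I_2)^{1/2}
        \le I_1 + \tfrac12 \Gamma_0 I_0 + 2 \Lambda^2 \Gamma_0^{-1} I_2 \,.
    \end{multline*}
    It remains to subtract $\frac12 \Gamma_0 I_0$ from both sides.
\end{proof}

\begin{proposition}
    \label{prop:CI_QEC}
    If $F$ is an integrand and $F \in \CI$, then $F \in \QEC$.
\end{proposition}

\begin{proof}
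    Let $U$, $\zeta$, and $\Gamma$ be as in~\eqref{eq:CI}. Choose a closed ball
    $\mathbf{B}(a,r) \subseteq U$ on which $\zeta^2 \ge c$ for some $c > 0$, and a smooth function
    $\theta \ge 0$ on~$\R^n$, supported in~$\mathbf{B}(0,r)$, with integral~$1$. Put
    $b = \int |\grad \theta(y)| \ud y$ and $\gamma = c/(\Gamma r b)$. Fix $T \in \Gr$ and let
    \begin{displaymath}
        K = \conv \bigl\{ \|S-T\|^{-2}\, T^{\perp} P_F(S) : S \in \Gr ,\, S \ne T \bigr\} \,.
    \end{displaymath}

    We claim that $|M| \ge \gamma$ for $M \in K$. Write $M = T^{\perp} A^*$, where
    $A = \int P_F^* \ud \mu$ and $\mu$ is a finitely supported measure with
    $\int \|S-T\|^2 \ud \mu(S) = 1$. For $0 < \varepsilon \le 1$ put
    $E = T + \varepsilon T^{\perp}$ and define a varifold~$V$ in~$U$ by
    \begin{displaymath}
        \tint \alpha \ud V_F = \tint \tint \alpha(a + Ey, S)\, \theta(y) \ud y \ud \mu(S)
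        \quad \text{for continuous $\alpha : U \times \Gr \to \R$} \,.
    \end{displaymath}
    Integration by parts gives
    \begin{displaymath}
        \delta_F V(g) = \tint \theta(y)\, A \bullet \uD g(a+Ey) \ud y
        = - \tint g(a+Ey) \bullet A E^{-1} \grad \theta(y) \ud y \,.
    \end{displaymath}
    Thus $\|\delta_F V\|$ has mass at most $b\,|AE^{-1}|$. Both this measure and $\|V_F\|$ are
    carried by the set $a + E[\mathbf{B}(0,r)]$, on which $c \le \zeta^2 \le 1$ and
    $|T^{\perp}(x-a)| \le \varepsilon r$. As $\varepsilon E^{-1} = \varepsilon T + T^{\perp}$,
    inequality~\eqref{eq:CI} implies
    \begin{displaymath}
        c \le \Gamma \max \bigl\{ r b\, |A(\varepsilon T + T^{\perp})| \,,\
        \varepsilon^2 r^2 \mu(\Gr) \sup |\grad \zeta|^2 \bigr\} \,.
    \end{displaymath}
    Letting $\varepsilon \downarrow 0$ we get $\gamma \le |AT^{\perp}| = |M|$, as claimed.

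    Let $N$ be the point of the closure of~$K$ with least Euclidean norm. Then $TN = 0$,
    $|N| \ge \gamma$, and, by convexity, $M \bullet N \ge |N|^2 \ge \gamma \|N\|$ for $M \in K$.
    Therefore
    \begin{displaymath}
        P_F(S) \bullet N = \bigl( T^{\perp} P_F(S) \bigr) \bullet N \ge \gamma \|N\| \, \|S-T\|^2
        \quad \text{for $S \in \Gr$} \,.
    \end{displaymath}
    Since $\gamma$ does not depend on~$T$, the normals $N/\|N\|$ realise~\QEC{}.
\end{proof}

\section{Stability of \QEC{}}
\label{sec:stability}

\begin{miniremark}
    We prove~\ref{intro:stability} with an explicit~$\varepsilon$. The change in the pairing must
    be bounded by a small multiple of $\|S-T\|^2$. One factor $\|S-T\|$ is supplied
    by~\ref{lem:identity}\ref{i:identity}, so a first-order estimate suffices.
\end{miniremark}

\begin{theorem}
    \label{thm:stability}
    Suppose $F$ and $G$ are integrands, $h = \log G - \log F$ is of class~$\cnt{1,1}$,
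    \begin{displaymath}
        F \in \QEC(\Gamma,N) \,, \quad
        m = \sup \|Q_F\| \,, \quad
        \delta = \min \Bigl\{ \frac12 \,,\, \frac{\Gamma}{4n(m+2)} \Bigr\} \,, \quad
        \boldsymbol\nu_2(h) \le \delta/4 \,.
    \end{displaymath}
    Then $G \in \QEC(\Gamma/2,\tilde N)$ for a field~$\tilde N$ which is Lipschitzian whenever $N$
    is.
\end{theorem}

\begin{proof}
    Put $D = P_G - P_F$. By~\eqref{eq:P}, $D(T) = 2\,T (\grad h(T)) T^{\perp}$. The norm dual to
    the operator norm dominates the operator norm; hence,
    \begin{displaymath}
        \sup \|D\| \le 2 \sup \|d_h\| \le \delta
        \quad \text{and} \quad
        \Lip D \le 4 \sup \|d_h\| + 2 \Lip d_h \le \delta \,.
    \end{displaymath}
    Define $N'(T) = N(T)(\id - D(T))^*$. Then $TN'(T) = 0$ and
    $\frac12 \le \|N'(T)\| \le \frac32$, so $\tilde N = N'/\|N'\|$ is Lipschitzian if $N$ is.

    Let $S,T \in \Gr$. Applying~\ref{lem:identity}\ref{i:identity} to $G$ and to~$F$, we get
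    \begin{equation}
        \label{eq:difference}
        P_G(S) \bullet N'(T) - P_F(S) \bullet N(T) = \trace \bigl( W N(T)^* (S-T) \bigr) \,,
    \end{equation}
    where $W = D(S) - P_G(S) D(T)$. Since $TD(T) = D(T)$ and $Q_G(S)S = 0$,
    \begin{displaymath}
        W = D(S) - D(T) + Q_G(S)(T-S)D(T) \,.
    \end{displaymath}
    As $\|Q_G(S)\| \le m+1$, this yields $\|W\| \le \delta (m+2) \|S-T\|$. The right-hand side
    of~\eqref{eq:difference} is therefore at most $\frac14 \Gamma \|S-T\|^2$ in absolute value.
    Thus $P_G(S) \bullet N'(T) \ge \frac34 \Gamma \|S-T\|^2$, and division by
    $\|N'(T)\| \le \frac32$ completes the proof.
\end{proof}

\section{Failure of (AC1) for inner-product norms}
\label{sec:example}

\begin{miniremark}
    We prove~\ref{intro:example}. The six Pl\"ucker coordinates of a $2$-vector in~$\R^4$ form
    three complementary pairs. An even number of sign changes in~$\R^4$ multiplies both members of
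    a pair by the same sign. A~norm may therefore couple the members of each pair and still be
    invariant under these maps.
\end{miniremark}

\begin{miniremark}
    \label{mr:data}
    Suppose $2 \le k \le n-2$ and $e_1,\ldots,e_n$ is the standard basis of~$\R^n$. Put
    $\chi = e_5 \wedge \cdots \wedge e_{k+2}$, with $\chi = 1$ if $k=2$, and
    \begin{displaymath}
        \xi = (e_1+e_2+e_3+e_4) \wedge (e_1+2e_2+3e_3+4e_4) \wedge \chi
        = \sum_{1 \le i < j \le 4} (j-i)\, e_i \wedge e_j \wedge \chi \,.
    \end{displaymath}
    Every $\omega \in \ext \R^n$ can be written uniquely as
    \begin{displaymath}
        \omega = \sum_{1 \le i < j \le 4} x_{ij}\, (j-i)\, e_i \wedge e_j \wedge \chi + z \,,
    \end{displaymath}
    with $x_{ij} \in \R$ and $z$ orthogonal to the six $k$-vectors $e_i \wedge e_j \wedge \chi$. For
    $\omega = \xi$ all the $x_{ij}$ equal~$1$ and $z = 0$. The quadratic form
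    $q(u,v) = (2u-v)^2 + (u-v)^2$ on~$\R^2$ is positive definite; hence,
    \begin{equation}
        \label{eq:norm}
        \varphi(\omega)^2 = q(x_{12},x_{34}) + q(x_{13},x_{24}) + q(x_{14},x_{23}) + |z|^2
    \end{equation}
    defines an inner-product norm~$\varphi$. Let $F$ be the associated integrand, which is smooth.
    Let $T \in \Gr$ project onto the plane of~$\xi$, and let
    \begin{displaymath}
        H = \bigl\{ \diag(s_1,\ldots,s_n) : s_i \in \{-1,1\} ,\ s_1s_2s_3s_4 = 1 \bigr\} \,,
        \qquad
        \mu = \frac{1}{\# H} \sum_{R \in H} \boldsymbol\delta_{RTR} \,,
    \end{displaymath}
    where $\boldsymbol\delta_S$ is the Dirac measure at~$S$.
\end{miniremark}

\begin{theorem}
    \label{thm:example}
    In the situation of~\ref{mr:data},
    \begin{displaymath}
        A(\mu) = \diag( 2,0,0,0, \underbrace{1,\ldots,1}_{k-2}, \underbrace{0,\ldots,0}_{n-k-2} ) \,.
    \end{displaymath}
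    In particular, $\dim \ker A(\mu) = n-k+1$, and $F$ does not satisfy \textup{(AC1)}.
\end{theorem}

\begin{proof}
    If $R = \diag(s_1,\ldots,s_n)$ is any diagonal matrix, then $\ext R$ preserves the space of the
    vectors~$z$ and
    \begin{equation}
        \label{eq:action}
        \text{multiplies $x_{ij}$ by } s_i s_j\, s_5 \cdots s_{k+2} \,.
    \end{equation}
    For $R \in H$ we have $s_1s_2 = s_3s_4$, $s_1s_3 = s_2s_4$, and $s_1s_4 = s_2s_3$. Since
    $q(-u,-v) = q(u,v)$, the map $\ext R$ preserves each term of~\eqref{eq:norm}. Hence, for
    $L \in \End$,
    \begin{displaymath}
        \varphi \bigl( \ext(\id+tL)\, \ext R\, \xi \bigr)
        = \varphi \bigl( \ext(\id+tRLR)\, \xi \bigr) \,,
    \end{displaymath}
    and~\ref{lem:polyconvex} gives $P_F(RTR)^* \bullet L = P_F(T)^* \bullet (RLR)$.

    The $(i,j)$ entry of $RLR$ is $s_is_jL_{ij}$. If $i \ne j$, then $s_is_j$ is a non-trivial
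    character of the group~$H$, so its mean is zero. The mean of $RLR$ over $R \in H$ is thus
    $L_0 = \diag(\lambda_1,\ldots,\lambda_n)$, where $\lambda_i = L_{ii}$. Consequently,
    \begin{displaymath}
        A(\mu) \bullet L = P_F(T)^* \bullet L_0 = \ddt \log \varphi(\xi_t) \,,
        \quad \text{where} \quad \xi_t = \ext(\id + tL_0)\, \xi \,.
    \end{displaymath}

    Put $\sigma = \lambda_5 + \cdots + \lambda_{k+2}$. By~\eqref{eq:action}, the coordinates
    of~$\xi_t$ are $x_{ij} = 1 + t(\lambda_i + \lambda_j + \sigma) + O(t^2)$ and $z=0$. Since
    $\varphi(\xi)^2 = 3$ and $\frac12 \grad q(1,1) = (2,-1)$, we conclude that
    \begin{align*}
        A(\mu) \bullet L
        &= \tfrac13 \ddt \bigl( 2(x_{12} + x_{13} + x_{14}) - (x_{34} + x_{24} + x_{23}) \bigr)
        \\
        &= \tfrac23 (3\lambda_1 + \lambda_2 + \lambda_3 + \lambda_4 + 3\sigma)
        - \tfrac13 (2\lambda_2 + 2\lambda_3 + 2\lambda_4 + 3\sigma)
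        = 2\lambda_1 + \sigma \,.
    \end{align*}
    As $L$ was arbitrary, this is the asserted formula.
\end{proof}

\begin{remark}
    \label{rem:final}
    We end with three comments on~\ref{thm:example}.
    \begin{enumerate}
    \item \label{i:sharp}
        The restriction $2 \le k \le n-2$ cannot be relaxed. If $k=1$, then $\trace A(\mu) = 1$
        for every probability measure~$\mu$, so every integrand satisfies (AC1). If $k = n-1$, then
        every strictly polyconvex integrand satisfies~\AC{} by~\cite[Theorem~1.3]{DDG18}.
    \item
        For $n=4$ and $k=2$ the measure~$\mu$ has four atoms. Although the proof does not use it,
        we record the whole projection as a check:
        \begin{displaymath}
            P_F(T) = \frac{1}{18}
            \begin{pmatrix}
                36 & -21 & -12 & 15 \\
                14 & 0 & -6 & 10 \\
                -8 & 21 & 0 & 5 \\
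                -30 & 42 & 6 & 0
            \end{pmatrix} .
        \end{displaymath}
        It fixes $(1,1,1,1)$ and $(1,2,3,4)$, its columns lie in the span of these two vectors, and
        its diagonal is $(2,0,0,0)$.
    \item
        De~Rosa and Tione~\cite[Theorem~6.1]{DT22} verified (AC1) for the $\ell^p$~norms,
        $1 < p < \infty$, on $2$-vectors in~$\R^4$. By~\ref{thm:example}, their result does not
        extend to all smooth strictly convex norms, even in these dimensions.
    \end{enumerate}
\end{remark}

\subsection*{Tool and computational resource disclosure}

This note was written by an AI model. None of the proofs relies on numerical or symbolic software.

\end{document}
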